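\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UL}{\mathbb{U}_{\mathcal{L}}}

\begin{document}

\title[Hall's Group, Amenability and Universality]{Hall's Group, Extreme Amenability and Universality for Fra\"iss\'e Limits in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study automorphism groups of Fra\"iss\'e limits in continuous logic, for countable signatures which may contain function symbols. We prove that if such a limit contains its own square and can be contracted uniformly through endomorphisms, then its automorphism group is extremely amenable and has Hall's universal locally finite group as a dense subgroup. For limits with averages and bounded orbits, we show that amenability, extreme amenability, the approximate EPPA and the density of Hall's group are equivalent. We also give a criterion for the automorphism group to be a universal Polish group. As consequences, the analog of Vershik's conjecture holds for every nontrivial Fra\"iss\'e class axiomatized by concave Horn inequalities, and a Polish group $G$ is amenable iff Hall's group embeds densely into $L^0(G)\rtimes\Aut(\mu)$.
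\end{abstract}

\maketitle

\section{Introduction}

Fra\"iss\'e theory has a counterpart in continuous logic \cite{BY2}, and the Urysohn space $\mathbb{U}$ is its basic example. The isometry group of $\mathbb{U}$ is a universal Polish group (Uspenskij \cite{Us2}). It is extremely amenable, and even a L\'evy group (Pestov \cite{Pe1,Pe3}). It has a dense locally finite subgroup (Vershik \cite{Ve}, Solecki \cite{So}), and Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLMM} confirmed Vershik's conjecture that this subgroup can be taken to be Hall's universal group $\HH$.

Parts of this picture have been found for other structures. Gao and Ren \cite{GR} constructed Urysohn structures $\UL$ for finite relational signatures, and proved that $\Aut(\UL)$ is universal and contains $\HH$ densely. The isometry group of the Gurarij space is universal (Ben Yaacov \cite{BY1}) and extremely amenable (Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM1}). The proofs use tools adapted to the class at hand, such as Kat\v{e}tov functions, the Herwig--Lascar theorem, or the injectivity of $\ell_\infty^n$. Melleray and Tsankov \cite{MT} gave a general method for proving extreme amenability, but it assumes a form of the extension property for partial automorphisms (EPPA), which is hard to verify. Since every Polish group is the automorphism group of a Fra\"iss\'e limit \cite{Me}, the question is which features of a class are responsible for these phenomena.

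We show that it often suffices to look at the form of the axioms. A {\em concave Horn condition} is an inequality
\begin{equation}\label{eq:horn}
R(\bar t(\bar x))\leq\varphi\bigl(R_1(\bar t_1(\bar x)),\dots,R_k(\bar t_k(\bar x))\bigr)\quad\mbox{for all }\bar x,
\end{equation}
where $R,R_i$ are relation symbols (possibly the distance symbol), $\bar t,\bar t_i$ are tuples of terms, and $\varphi:[0,\infty)^k\to[0,\infty)$ is continuous, concave and nondecreasing. Equations, triangle inequalities and Lipschitz conditions all have this form. A class has the {\em transfer property} if, for members $A\subseteq B$ and $C$, every homomorphism $A\to C$ extends to a homomorphism from $B$ into a member containing $C$. A {\em L\'evy copy of $\HH$} in a Polish group is a dense subgroup isomorphic to $\HH$ which is the union of an increasing L\'evy family of finite subgroups.

\begin{theorem}\label{thm:horn}
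Let $T$ be a concave Horn theory whose finitely generated models form a Fra\"iss\'e class. Suppose that the limit $M$ has at least two points.
\begin{enumerate}
\item[(i)] $\Aut(M)$ contains a L\'evy copy of $\HH$. In particular it is extremely amenable.
\item[(ii)] If the separable models of $T$ have the transfer property, then $\Aut(M)$ is a universal Polish group.
\end{enumerate}
\end{theorem}

Both parts apply to metric spaces, Banach spaces, $p$-Banach spaces, Banach lattices, and metric abelian groups of a fixed exponent. So the theorem contains all the results on $\mathbb{U}$ and the Gurarij space quoted above.

Theorem~\ref{thm:horn} comes from results which do not refer to axioms. We call a Fra\"iss\'e limit a {\em homogeneous structure}. It {\em absorbs products} if its square, with the maximum metric and relations, embeds into it. Roughly speaking, it is {\em uniformly contractible} if a self-embedding can be deformed to a constant map through endomorphisms at a controlled speed, and it {\em has averages} if a structure of simple random variables with values in it embeds into it. The precise definitions are in Section 2.

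\begin{theorem}\label{thm:contr}
Let $M$ be a homogeneous structure with at least two points which absorbs products and is uniformly contractible. Then the following hold:
\begin{enumerate}
\item[(i)] Every action of a residually finite group on $M$ by automorphisms is a pointwise limit of actions which factor through finite quotients.
\item[(ii)] $\Aut(M)$ contains $\HH$ as a dense subgroup.
\item[(iii)] $\Aut(M)$ is extremely amenable.
\end{enumerate}
\end{theorem}

Say that $M$ has the {\em approximate EPPA} if any finitely many partial automorphisms can be approximated on finite sets by automorphisms which generate a finite group. The method of \cite{MT} passes from a property of this kind to extreme amenability. We prove that for structures with averages one can also go back, and that amenability is the only obstruction.

\begin{theorem}\label{thm:aver}
Let $M$ be a homogeneous structure with averages. Suppose that $G=\Aut(M)$ is nontrivial and has bounded orbits. Then the following are equivalent:
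\begin{enumerate}
\item[(i)] $G$ is amenable.
\item[(ii)] $G$ is extremely amenable.
\item[(iii)] $M$ has the approximate EPPA.
\item[(iv)] $G$ contains $\HH$ as a dense subgroup.
\item[(v)] $G$ contains a L\'evy copy of $\HH$.
\end{enumerate}
\end{theorem}

This leads to a characterization of amenability for all Polish groups. Let $\mu$ be the Lebesgue measure on $[0,1)$, and let $G^R=L^0(G)\rtimes\Aut(\mu)$ be the group which arises from randomizing a structure with automorphism group $G$ \cite{Ib}. It was known that $G^R$ is extremely amenable when $G$ is amenable \cite[Theorem 28]{BZ}.

\begin{theorem}\label{thm:random}
For any Polish group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is amenable.
\item[(ii)] $G^R$ has a dense locally finite subgroup.
\item[(iii)] $G^R$ contains a L\'evy copy of $\HH$.
\end{enumerate}
\end{theorem}

Our criterion for universality uses no Kat\v{e}tov functions. We instead present $M$ as an inductive limit of spaces of continuous functions $C(K,M)$.

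\begin{theorem}\label{thm:univ}
Let $M$ be a homogeneous structure with at least two points which absorbs products, has averages, and is homomorphism-homogeneous. Then $\Aut(M)$ is a universal Polish group.
\end{theorem}

In all of these results the existence of the Fra\"iss\'e limit is assumed, and the extension property obtained is approximate. We do not know whether the transfer property can be dropped from Theorem~\ref{thm:horn}~(ii).

Several ideas in the proofs have earlier sources. For $\mathbb{U}$, Theorem~\ref{thm:contr}~(i) is due to Pestov and Uspenskij \cite{PU}. Our proof moves slowly along a homotopy, as Voiculescu \cite{Vo} does for quasidiagonality. The use of the dual Ramsey theorem for (iii) follows \cite{BLLM1}. Concentration on powers of a finite group is used as in \cite{Pe3,MT}, and Lemma~\ref{lem:chain} is a standard approximate intertwining argument.

The plan of the paper is the following. Section 2 contains the definitions. In Section 3 we realize finite group actions on $M$ and reduce the density of $\HH$ to an approximation property. In Section 4 we prove Theorem~\ref{thm:contr}, in Section 5 Theorems~\ref{thm:aver} and \ref{thm:random}, and in Section 6 Theorem~\ref{thm:univ}. In Section 7 we deduce Theorem~\ref{thm:horn} and treat examples, including all the structures $\UL$.

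\section{Preliminaries}

We fix a countable signature of function symbols, possibly including constants, and relation symbols. The distance symbol $d$ is counted among the relation symbols.

\begin{definition}{\ }
\begin{enumerate}
\item[(i)] A {\em pre-structure} is a nonempty metric space, not necessarily bounded, in which $d$ is interpreted as the metric, the function symbols as uniformly continuous operations, and the relation symbols as uniformly continuous functions into $[0,\infty)$. It is a {\em structure} if it is complete. A {\em substructure} is a nonempty subset closed under the operations; it need not be complete.
\item[(ii)] A {\em homomorphism} is a map $h$ which commutes with the operations and satisfies $R(h\bar x)\leq R(\bar x)$ for all relation symbols $R$ and tuples $\bar x$. It is an {\em embedding} if equality always holds.
\end{enumerate}
\end{definition}

For maps $f,g$ and a finite set $F$ we write $d_F(f,g)=\max_{x\in F}d(fx,gx)$.

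\begin{definition}
Let $M$ be a separable structure.
\begin{enumerate}
\item[(i)] $M$ is {\em homogeneous} if for every substructure $A$, embedding $e:A\to M$, finite $F\subseteq A$ and $\epsilon>0$, there is $g\in\Aut(M)$ with $d_F(g,e)<\epsilon$.
\item[(ii)] $M$ is {\em homomorphism-homogeneous} (cf.\ \cite{CN}) if every homomorphism $A\to M$ can be approximated in the same sense by endomorphisms of $M$.
\end{enumerate}
\end{definition}

From now on $M$ is a homogeneous structure and $G=\Aut(M)$, unless stated otherwise. The $d_F$ are left-invariant pseudometrics which define the Polish topology of $G$.

For a finite nonempty set $\Omega$, the {\em product} $M^\Omega$ has coordinatewise operations and the relations $R(\bar x)=\max_{\omega}R(\bar x(\omega))$. Let $S(M)$ be the set of Borel functions $[0,1)\to M$ with finitely many values, with pointwise operations. We identify $M$ with the set of constant functions.

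\begin{definition}{\ }
\begin{enumerate}
\item[(i)] $M$ {\em absorbs products} if $M^2$ embeds into $M$. Then so does every $M^\Omega$.
\item[(ii)] $M$ is {\em uniformly contractible} if there are a point $o\in M$ and endomorphisms $c_s$, $0\leq s\leq1$, such that $c_1$ is an embedding, $c_0$ is constant, and for every $\epsilon>0$ there is $\eta>0$ with
$$ |s-t|\,(1+d(x,o))<\eta\ \Longrightarrow\ d(c_sx,c_tx)<\epsilon. $$
\item[(iii)] $M$ {\em has averages} if there is a map $\sigma:S(M)\to M$ which commutes with the operations and has the following properties, for all relation symbols $R$.
\begin{enumerate}
\item[(A1)] $R(\sigma\bar x)$ depends only on the joint distribution of the tuple $\bar x$.
\item[(A2)] Let $I_1,\dots,I_r$ be a Borel partition of $[0,1)$, let $h_1,\dots,h_r$ be endomorphisms of $M$, and let $\bar y(t)=h_a\bar x(t)$ for $t\in I_a$. Then $R(\sigma\bar y)\leq R(\sigma\bar x)$, with equality if all $h_a$ are embeddings.
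\item[(A3)] The restriction of $\sigma$ to $M$ is an embedding.
\item[(A4)] For every $\epsilon>0$ there is $\eta>0$ such that $\int d(x(t),y(t))\,dt<\eta$ implies $d(\sigma x,\sigma y)<\epsilon$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cone}
If $M$ has averages and a constant endomorphism, then $M$ is uniformly contractible.
\end{lemma}

\begin{proof}
Let $o$ be the value of the constant endomorphism. Define $c_sx$ by applying $\sigma$ to the function equal to $x$ on $[0,s)$ and to $o$ on $[s,1)$. Then use (A2)--(A4).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $N_0\subseteq N_1\subseteq\cdots$ be pre-structures which embed into $M$, and let $N$ be the completion of their union.
\begin{enumerate}
\item[(i)] $N$ embeds into $M$.
\item[(ii)] If there are embeddings $j_n:N_n\to M$ and $k_n:M\to N_{n+1}$ such that $k_nj_nx\to x$ for all $x\in\bigcup_nN_n$, then $N$ is isomorphic to $M$.
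\end{enumerate}
\end{lemma}

\begin{proof}
All $N_n$ obey the moduli of continuity of $M$, so $N$ is a separable structure. Fix increasing finite sets $F_n\subseteq N_n$ and $D_n\subseteq M$ whose unions are dense in $N$ and $M$ respectively, with $F_0=\varnothing$.

(i) Take embeddings $e_n:N_n\to M$. Composing them successively with automorphisms, we may assume that $d_{F_n}(e_{n+1},e_n)<2^{-n}$. Their pointwise limit extends to an embedding of $N$.

(ii) We construct embeddings $u_i$ of $M$, each into some $N_n$, and increasing finite sets $D_i\subseteq E_i\subseteq M$. We require that $d_{E_i}(u_{i+1},u_i)<2^{-i}$, and that every point of $F_i$ is within $2^{-i}$ of $u_i(E_i)$. Start with $u_0=k_0$ and $E_0=D_0$. Given $u_i$ and $E_i$, take $n$ so large that $N_n$ contains $u_i(M)\cup F_{i+1}$ and $k_nj_n$ moves each point of $u_i(E_i)\cup F_{i+1}$ by less than $2^{-i-1}$. Choose $g\in G$ with $d_{E_i}(g,j_nu_i)<2^{-i-1}$, and put
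$$ u_{i+1}=k_ng,\qquad E_{i+1}=E_i\cup D_{i+1}\cup g^{-1}j_n(F_{i+1}). $$
The $u_i$ converge pointwise to an embedding $u:M\to N$. Every point of $F_i$ is within $3\cdot2^{-i}$ of the closed set $u(M)$, so $u$ is onto.
\end{proof}

Since each $N_n$ is separable, the hypothesis of (ii) can be arranged whenever, at each step, $k_nj_n$ can be made arbitrarily close to the inclusion on any prescribed finite subset of $N_n$.

Hall \cite{Ha} proved that $\HH$ is the unique countable locally finite group which contains every finite group and in which isomorphic finite subgroups are conjugate. He also proved that $\HH$ is simple, and that isomorphic subgroups of a finite group $\Gamma$ become conjugate under the regular embedding $\Gamma\leq\Sym(\Gamma)$.

A sequence of finite subgroups $\Gamma_n$ of a Polish group is a {\em L\'evy family} if $|A_nV\cap\Gamma_n|/|\Gamma_n|\to1$ for every neighborhood $V$ of $1$ and all $A_n\subseteq\Gamma_n$ with $|A_n|\geq|\Gamma_n|/2$. If an increasing L\'evy family has dense union, then the group is extremely amenable \cite{GM,Pe2}.

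\section{Actions of Finite Groups on Homogeneous Structures}

In this section we use only a feature which products and averages have in common.

\begin{definition}
$M$ {\em has powers} if for each finite nonempty $\Omega$ there is a continuous map $\sigma_\Omega:M^\Omega\to M$ which commutes with the operations and satisfies:
\begin{enumerate}
\item[(P1)] the values $R(\sigma_\Omega\bar x)$ do not change when $\Omega$ is permuted;
\item[(P2)] for any pre-structure $A$ and embeddings $e_\omega:A\to M$, the map $x\mapsto\sigma_\Omega((e_\omega x)_{\omega\in\Omega})$ is an embedding.
\end{enumerate}
\end{definition}

If $M$ absorbs products, we take $\sigma_\Omega$ to be an embedding. If $M$ has averages, we divide $[0,1)$ into intervals of equal length indexed by $\Omega$, and restrict $\sigma$ to the functions which are constant on these intervals. In this case (P2) holds for automorphisms $e_\omega$ by (A2) and (A3), and then in general by homogeneity and (A4).

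Let $M^{[\Omega]}$ be the substructure $\sigma_\Omega(M^\Omega)$ of $M$. If a group $\Delta$ acts on $\Omega$ on the right, then by (P1) it acts on $M^{[\Omega]}$ on the left by the automorphisms
\begin{equation}\label{eq:act}
\delta\cdot\sigma_\Omega((x_\omega)_\omega)=\sigma_\Omega((x_{\omega\delta})_\omega).
\end{equation}

\begin{lemma}\label{lem:real}
Suppose that $M$ has powers. Let a finite group $\Delta$ act by automorphisms on a pre-structure $N$ which embeds into $M$, and let $i:M\to N$ be an embedding. Then for every finite $F\subseteq M$ and $\epsilon>0$ there is a homomorphism $\beta:\Delta\to G$ such that
$$ |d(\beta(\delta)x,y)-d(\delta\cdot ix,iy)|<\epsilon\quad\mbox{for all }\delta\in\Delta,\ x,y\in F. $$
\end{lemma}

\begin{proof}
We may assume $N\subseteq M$. Let $W=M^{[\Delta]}$, with the action \eqref{eq:act} given by right translation. For any substructure $A\subseteq M$ on which $\Delta$ acts by automorphisms, the map
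$$ \iota_A:A\to W,\qquad \iota_A(x)=\sigma_\Delta((\omega\cdot x)_{\omega\in\Delta}), $$
is equivariant, and it is an embedding by (P2). Let $W_\infty$ be the completed direct limit of
$$ W\xrightarrow{\ \iota_W\ }W\xrightarrow{\ \iota_W\ }W\longrightarrow\cdots. $$
Then $\Delta$ acts on $W_\infty$, and $\iota_N$ embeds $N$ equivariantly into $W_\infty$.

We claim that $W_\infty\cong M$. Given a finite $E\subseteq W$, choose for each $\omega\in\Delta$ some $g_\omega\in G$ which is close on $E$ to the action of $\omega$. Then $k(y)=\sigma_\Delta((g_\omega y)_\omega)$ defines an embedding $k:M\to W$. By the continuity of $\sigma_\Delta$, we can make $k$ as close to $\iota_W$ on $E$ as we wish. Thus Lemma~\ref{lem:chain}~(ii) applies, with each $j_n$ the inclusion of $W$ in $M$.

We obtain a homomorphism $\beta:\Delta\to G$ and an equivariant embedding $e:N\to M$. Choose $g\in G$ with $d_F(g,ei)<\epsilon/2$, and replace $e$ and $\beta$ by $g^{-1}e$ and $g^{-1}\beta(\cdot)g$. Now $ei$ moves the points of $F$ by less than $\epsilon/2$, while $d(\beta(\delta)eix,eiy)=d(\delta\cdot ix,iy)$.
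\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $M$ has powers. Let $\Gamma\leq\Delta$ be finite groups and $\alpha:\Gamma\to G$ a homomorphism. For every finite $F\subseteq M$ and $\epsilon>0$ there is a homomorphism $\beta:\Delta\to G$ with $d_F(\beta(\gamma),\alpha(\gamma))<\epsilon$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Choose a map $r:\Delta\to\Gamma$ with $r(\omega\gamma)=r(\omega)\gamma$ for $\gamma\in\Gamma$. The embedding $i:M\to M^{[\Delta]}$ given by $ix=\sigma_\Delta((\alpha(r(\omega))x)_\omega)$ satisfies $\gamma\cdot ix=i(\alpha(\gamma)x)$. Apply Lemma~\ref{lem:real} to the finite set $\alpha(\Gamma)F$.
\end{proof}

\begin{definition}
$M$ has the {\em finite approximation property} if the following holds. For every finite group $\Gamma$, homomorphism $\alpha:\Gamma\to G$, element $g\in G$, finite $F\subseteq M$ and $\epsilon>0$, there are a finite group $\Delta\geq\Gamma$, an element $\tau\in\Delta$ and a homomorphism $\beta:\Delta\to G$ such that $d_F(\beta(\tau),g)<\epsilon$ and $d_F(\beta(\gamma),\alpha(\gamma))<\epsilon$ for all $\gamma\in\Gamma$.
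\end{definition}

\begin{theorem}\label{thm:hall}
Suppose that $M$ has powers and the finite approximation property, and that $G$ is nontrivial. Then $G$ contains $\HH$ as a dense subgroup. If $M$ has averages, then $G$ contains a L\'evy copy of $\HH$.
\end{theorem}

\begin{proof}
Fix increasing finite sets $F_n$ with dense union in $M$. Let $g_1,g_4,g_7,\dots$ list a countable dense subset of $G$, with every element repeated infinitely often. We construct finite groups $\Gamma_0\leq\Gamma_1\leq\cdots$ and homomorphisms $\alpha_n:\Gamma_n\to G$ such that
\begin{equation}\label{eq:cauchy}
d_{F_n}(\alpha_{n+1}(\gamma),\alpha_n(\gamma))<2^{-n}\quad\mbox{for }\gamma\in\Gamma_n.
\end{equation}
Let $\Gamma_0$ have order $3$, and let $\alpha_0$ be trivial.

If $n\equiv0\pmod3$, let $\Gamma_{n+1}=\Sym(\Gamma_n)$ with the regular embedding, and obtain $\alpha_{n+1}$ from Lemma~\ref{lem:ext}.

If $n\equiv1\pmod3$, use the finite approximation property to arrange also that $d_{F_n}(\alpha_{n+1}(\tau),g_n)<2^{-n}$ for some $\tau\in\Gamma_{n+1}$.

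If $n\equiv2\pmod3$, we change nothing unless $M$ has averages. In that case form the powers using $\sigma$. By (A2), the group $\Gamma_n^m$ acts on $M^{[m]}$ coordinatewise through $\alpha_n$. Let $i:M\to M^{[m]}$ be the restriction of $\sigma$ to the constants. The set $\alpha_n(\Gamma_n)F_n$ is finite, so (A4) gives $\eta>0$, independent of $m$, with the following property. If $B_n$ is the set of elements of $\Gamma_n^m$ with fewer than $\eta m$ nontrivial coordinates, then $d(\gamma\cdot ix,ix)<2^{-n}$ for $\gamma\in B_n$ and $x\in F_n$.

By concentration in the Hamming metric, we can choose $m$ so that $AB_n$ has density at least $1-2^{-n}$ whenever $A\subseteq\Gamma_n^m$ has density at least $1/2$. Let $\Gamma_{n+1}=\Gamma_n^m$, containing $\Gamma_n$ diagonally. Since $i$ is $\Gamma_n$-equivariant, Lemma~\ref{lem:real} applied to $\alpha_n(\Gamma_n)F_n$ and $2^{-n}$ gives $\alpha_{n+1}$ satisfying \eqref{eq:cauchy} and
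\begin{equation}\label{eq:levy}
d_{F_n}(\alpha_{n+1}(\gamma),1)<2^{1-n}\quad\mbox{for }\gamma\in B_n.
\end{equation}

The steps of the first kind ensure that $\bigcup_n\Gamma_n\cong\HH$. By \eqref{eq:cauchy}, each sequence $\alpha_n(\gamma)$ converges pointwise to an embedding $\alpha(\gamma)$. Composition of isometric maps is jointly continuous, so $\alpha$ is multiplicative, and hence is a homomorphism $\HH\to G$. For $\gamma\in\Gamma_{n+1}$ we have $d_{F_n}(\alpha(\gamma),\alpha_{n+1}(\gamma))\leq2^{-n}$. The steps of the second kind therefore make the image dense. Since $G$ is nontrivial and $\HH$ is simple, $\alpha$ is injective.

Finally, suppose that $M$ has averages. By \eqref{eq:levy}, any neighborhood of $1$ contains $\alpha(B_n)$ for all large $n\equiv2\pmod3$. The corresponding groups $\alpha(\Gamma_{n+1})$ thus form a L\'evy family.
\end{proof}

\section{Uniformly Contractible Structures}

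In this section $M$ absorbs products and is uniformly contractible, as witnessed by $o$ and $(c_s)$. We will use the following observation twice: if $h_\omega$, $\omega\in\Omega$, are endomorphisms of $M$ and at least one of them is an embedding, then $x\mapsto(h_\omega x)_\omega$ is an embedding of $M$ into $M^\Omega$.

\subsection{Approximation by finite quotients}

\begin{theorem}\label{thm:rf}
Let $\Lambda$ be a residually finite group and $\pi:\Lambda\to G$ a homomorphism. Let $S\subseteq\Lambda$ and $F\subseteq M$ be finite, and let $\epsilon>0$. There are a finite quotient $q:\Lambda\to\Delta$, injective on $S$, and a homomorphism $\beta:\Delta\to G$ such that $d_F(\beta(q(u)),\pi(u))<\epsilon$ for all $u\in S$.
\end{theorem}

\begin{proof}
We may assume $1\in S=S^{-1}$. Let $|\lambda|$ be the word length on $\langle S\rangle$, so that $S^r$ is the ball of radius $r$. Since $\pi$ is an action by isometries, there is $C>0$ with
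$$ 1+d(\pi(\lambda)x,o)\leq C(|\lambda|+1)\quad\mbox{for }\lambda\in\langle S\rangle,\ x\in F. $$
Let $\eta$ correspond to $\epsilon/2$ in the definition of uniform contractibility. As the harmonic series diverges, there are $\ell$ and numbers $1=s_0\geq s_1\geq\cdots$ such that
$$ s_r=0\ \mbox{ for }r\geq\ell,\qquad s_r-s_{r+1}<\frac{\eta}{C(r+2)}\ \mbox{ for all }r. $$
Choose a finite quotient $q:\Lambda\to\Delta$ which is injective on $S^{\ell+2}$. For $\omega\in\Delta$ define
$$ h_\omega=\begin{cases} c_{s_{|\lambda|}}\pi(\lambda) & \mbox{if $\omega=q(\lambda)$ with $\lambda\in S^{\ell+2}$,}\\ c_0 & \mbox{otherwise.}\end{cases} $$
Then $h_\omega=c_0$ whenever $\omega\notin q(S^\ell)$. Since $h_1=c_1$, the formula $ix=(h_\omega x)_\omega$ defines an embedding $i:M\to M^\Delta$. Let $\Delta$ act on $M^\Delta$ by $\delta\cdot(x_\omega)_\omega=(x_{\omega\delta})_\omega$.

We claim that $d(q(u)\cdot ix,i(\pi(u)x))<\epsilon/2$ for $u\in S$ and $x\in F$. The coordinates of these two points at $\omega$ are $h_{\omega q(u)}x$ and $h_\omega\pi(u)x$. If $\omega\notin q(S^{\ell+1})$, then neither $\omega$ nor $\omega q(u)$ lies in $q(S^\ell)$, and both coordinates equal the value of $c_0$. Otherwise $\omega=q(\lambda)$ with $\lambda\in S^{\ell+1}$, and the coordinates are $c_{s_{|\lambda u|}}y$ and $c_{s_{|\lambda|}}y$, where $y=\pi(\lambda u)x$. With $r=\min\{|\lambda|,|\lambda u|\}$ we have
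$$ \bigl|s_{|\lambda u|}-s_{|\lambda|}\bigr|\,(1+d(y,o))\leq(s_r-s_{r+1})\,C(r+2)<\eta. $$
This proves the claim. Now apply Lemma~\ref{lem:real} with the set $\pi(S)F$ and $\epsilon/2$.
\end{proof}

This is Theorem~\ref{thm:contr}~(i). For a finite group $\Gamma$, the free product $\Gamma*\mathbb{Z}$ is residually finite, so $M$ has the finite approximation property. If $M$ has at least two points, then the flip is a nontrivial automorphism of a copy of $M^2$ in $M$, so $G$ is nontrivial by homogeneity. Hence Theorem~\ref{thm:contr}~(ii) follows from Theorem~\ref{thm:hall}.

\subsection{Extreme amenability}

We need two known results. The first is Pestov's criterion (\cite[Theorem 2.1.11]{Pe2}, in the form given in \cite[Section 3]{MT}). The group $G$ is extremely amenable iff for all finite $F\subseteq M$, finite $E\subseteq G$, $\epsilon>0$ and $1$-Lipschitz $f:(G,d_F)\to[0,1]$, there is $g\in G$ such that $f$ oscillates by less than $\epsilon$ on $gE$.

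The second is the dual Ramsey theorem of Graham and Rothschild \cite{GRo}. Write $[n]=\{1,\dots,n\}$. A surjection from $[n]$ onto a finite linear order $\Sigma$ is {\em rigid} if the elements of $\Sigma$ make their first appearances in increasing order. The theorem says that for every $\Sigma$, $L\geq|\Sigma|$ and finite number of colors, there is $n$ with the following property. For any coloring of the rigid surjections $[n]\to\Sigma$, there is a rigid surjection $p:[n]\to[L]$ such that the maps $u\circ p$, with $u:[L]\to\Sigma$ a rigid surjection, all have the same color.

\begin{proof}[Proof of Theorem~\ref{thm:contr} (iii)]
Let $F,E,\epsilon,f$ be as in Pestov's criterion. By homogeneity, $f$ extends to a $1$-Lipschitz function on the set of all embeddings $M\to M$. By part (ii), there is a finite subgroup $\Gamma=\{\gamma_1,\dots,\gamma_l\}$ of $G$ such that every element of $E$ is within $d_F$-distance $\epsilon$ of $\Gamma$. Choose $m$ so that
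\begin{equation}\label{eq:level}
d(c_{k/m}y,c_{(k+1)/m}y)<\epsilon\quad\mbox{for }y\in\Gamma F,\ 0\leq k<m.
\end{equation}

Let $\Sigma=\{0\}\cup([m]\times\Gamma)$, with $0$ first and the pairs $(k,\gamma_i)$ ordered lexicographically by $(k,i)$. We call $k$ the {\em level} of $(k,\gamma)$, and give $0$ the level $0$. The letter $(k,\gamma)$ stands for the endomorphism $c_{k/m}\gamma$, and $0$ stands for $c_0$. For each $n$ fix an embedding $M^n\to M$. A word $v:[n]\to\Sigma$ which contains a letter of level $m$ then defines an embedding
$$ \widehat v:M\longrightarrow M^n\longrightarrow M. $$
For $\gamma\in\Gamma$, let $v\gamma$ be obtained from $v$ by replacing each $(k,\gamma')$ with $(k,\gamma'\gamma)$. Since $c_0$ is constant, $\widehat{v\gamma}=\widehat v\gamma$.

Consider the word
$$ w=w_0\,w_1\cdots w_{m-1}\,(m,\gamma_1), $$
where $w_0$ consists of $l+1$ zeros and, for $1\leq k<m$, the block $w_k$ consists of $l$ consecutive copies of the list $(k,\gamma_1)\cdots(k,\gamma_l)$. Let $L$ be the length of $w$. For $\gamma\in\Gamma$, the word $w\gamma$ has the same form, except that the lists are permuted. We modify $w\gamma$ to a word $u_\gamma$ as follows.
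\begin{itemize}
\item In block $0$, replace the last $l$ zeros by $(1,\gamma_1),\dots,(1,\gamma_l)$.
\item In the $i$-th list of block $k$, for $1\leq k<m$ and $1\leq i\leq l$, replace the letter $(k,\gamma_i)$ by $(k+1,\gamma_i)$.
\end{itemize}
Block $k$ of $u_\gamma$ uses only the levels $k$ and $k+1$, and all letters of level $k+1$ occur in it in increasing order. So $u_\gamma$ is a rigid surjection onto $\Sigma$. By \eqref{eq:level}, corresponding letters of $u_\gamma$ and $w\gamma$ stand for endomorphisms at $d_F$-distance less than $\epsilon$.

Divide $[0,1]$ into finitely many intervals of length at most $\epsilon$, and color a rigid surjection $v$ by the interval containing $f(\widehat v)$. Take $n$ and $p$ from the dual Ramsey theorem, and put $e=\widehat{w\circ p}$. Since $M^n$ carries the maximum metric,
$$ d_F\bigl(e\gamma,\widehat{u_\gamma\circ p}\bigr)<\epsilon\quad\mbox{for all }\gamma\in\Gamma. $$
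Thus $f$ oscillates by at most $3\epsilon$ on $e\Gamma$. If $g\in G$ satisfies $d_{\Gamma F}(g,e)<\epsilon$, then $f$ oscillates by at most $7\epsilon$ on $gE$. As $\epsilon$ was arbitrary, $G$ is extremely amenable.
\end{proof}

\section{Characterizations of Amenability}

\subsection{Structures with averages}

We use the following theorem of Schneider and Thom \cite[Theorem 3.2]{ST}, with left and right exchanged by inversion. Let $G$ be an amenable topological group, $\rho$ a bounded continuous left-invariant pseudometric on $G$, $E\subseteq G$ a finite set and $\eta>0$. Then there is a finitely supported probability measure $\nu$ on $G$ such that
$$ \Bigl|\int f(hk)\,d\nu(h)-\int f(h)\,d\nu(h)\Bigr|\leq\eta $$
for all $k\in E$ and all $1$-Lipschitz $f:(G,\rho)\to\mathbb{R}$. By Kantorovich duality, this says that each right translate $\nu k$ is within transportation distance $\eta$ of $\nu$.

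\begin{proof}[Proof of Theorem~\ref{thm:aver}]
The implications (v)$\Rightarrow$(ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iv)$\Rightarrow$(iii) are immediate from Section 2.

(iii)$\Rightarrow$(i). Let $G$ act continuously and affinely on a nonempty compact convex set. For each finite $E\subseteq G$ and neighborhood $V$ of $1$, choose a finite subgroup which meets $gV$ for all $g\in E$, and a point fixed by this subgroup. Any cluster point of the resulting net is fixed by $G$.

(i)$\Rightarrow$(v). By Theorem~\ref{thm:hall}, it suffices to verify the finite approximation property. Let $\Gamma,\alpha,g,F,\epsilon$ be given, and let $\eta$ correspond to $\epsilon/2$ in (A4). The pseudometric $d_F$ is bounded because the orbits are. Choose a finitely supported probability measure $\nu$ such that $\nu k$ is at transportation distance less than $\eta/2$ from $\nu$, with respect to $d_F$, for all $k\in\alpha(\Gamma)\cup\alpha(\Gamma)g$. After a small perturbation $\nu$ has rational weights, so it is the uniform distribution of a list $\xi_1,\dots,\xi_n\in G$.

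Let $\Omega=[n]\times\Gamma$, and let $\Delta=\Sym(\Omega)$ act on $\Omega$ on the right. Right multiplication in the second coordinate makes $\Gamma$ a subgroup of $\Delta$. For $\omega=(a,\gamma)$ put $h_\omega=\xi_a\alpha(\gamma)$. For uniformly distributed $\omega$, the laws of $h_\omega$ and $h_\omega g$ are the averages over $\gamma\in\Gamma$ of $\nu\alpha(\gamma)$ and $\nu\alpha(\gamma)g$ respectively. So they are at distance less than $\eta$ from each other. A coupling of these laws lifts to a doubly stochastic matrix on $\Omega$. By Birkhoff's theorem there is thus $\tau\in\Delta$ with
$$ \frac1{|\Omega|}\sum_{\omega\in\Omega}d_F(h_{\omega\tau},h_\omega g)<\eta. $$

Define the embedding $i:M\to M^{[\Omega]}$ by $ix=\sigma_\Omega((h_\omega x)_\omega)$, where $\sigma_\Omega$ comes from the averages. For the action \eqref{eq:act} we have $\gamma\cdot ix=i(\alpha(\gamma)x)$ for $\gamma\in\Gamma$. By (A4), we also have $d(\tau\cdot ix,i(gx))<\epsilon/2$ for $x\in F$. Lemma~\ref{lem:real}, applied to $\alpha(\Gamma)F\cup gF$ and $\epsilon/2$, gives the required $\beta$.
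\end{proof}

The assumption of bounded orbits cannot be omitted. Let $M=\mathbb{R}$ with the relation $R(x,y)=1+\tanh(x-y)$. Its endomorphisms are the translations, and $\sigma x=\int x(t)\,dt$ satisfies (A1)--(A4). Here $G=\mathbb{R}$ is amenable and torsion-free.

\subsection{Randomizations of Polish groups}

In this subsection $G$ is an arbitrary Polish group. The group $L^0(G)$ consists of the classes of measurable maps $[0,1)\to G$, with convergence in measure, and $\Aut(\mu)$ has the weak topology. The multiplication in the Polish group $G^R$ is
$$ (h,T)(h',T')=\bigl(h\cdot(h'\circ T^{-1}),\,TT'\bigr). $$

\begin{lemma}\label{lem:random}
$G^R$ is isomorphic to the automorphism group of a bounded homogeneous structure with averages.
\end{lemma}

\begin{proof}
Let $X$ be the completion of $G$ in a compatible left-invariant metric bounded by $1$. Let $Y=X\times\{0,1\}$ with the maximum metric, where $G$ acts on the first coordinate. Let $M$ be the space of classes of measurable maps $[0,1)\to Y$, with the metric $\int d(x(t),y(t))\,dt$. Then $G^R$ acts on $M$ continuously and isometrically by
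$$ ((h,T)x)(t)=h(t)\,x(T^{-1}t). $$
If $(h_n,T_n)$ converges pointwise to the identity of $M$, then by testing on the maps $t\mapsto(1_G,\chi_A(t))$ we see that $h_n\to1$ and $T_n\to1$. So $G^R$ is a closed subgroup of the isometry group of $M$.

For each finite tuple $\bar a$ from a countable dense subset of $M$, add the relations $R_{\bar a}$ and $1-R_{\bar a}$, where $R_{\bar a}(\bar x)$ is the distance from $\bar x$ to the orbit of $\bar a$ in the maximum metric. A homomorphism preserves every $R_{\bar a}$, and hence sends each tuple into the closure of its orbit. Therefore all homomorphisms are embeddings, $M$ is homogeneous, and $\Aut(M)=G^R$.

Fix a measure isomorphism $(\theta_1,\theta_2):[0,1)\to[0,1)^2$. For $x\in S(M)$ define $(\sigma x)(t)=x(\theta_1t)(\theta_2t)$. Then (A4) holds by Fubini's theorem. Two tuples in $M$ which have the same law as random variables lie in the same orbit closure under $\Aut(\mu)$. This gives (A1) and (A3). By homogeneity and (A4), it is enough to check (A2) when all $h_a$ belong to $G^R$. In that case $\sigma\bar y$ is the image of $\sigma\bar x$ under the element of $G^R$ which acts on each $I_a\times[0,1)$ as $h_a$ in the second variable.
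\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $G$ is amenable, then so is $G^R$ by \cite[Theorem 28]{BZ}. So (i)$\Rightarrow$(iii) follows from Lemma~\ref{lem:random} and Theorem~\ref{thm:aver}. Clearly (iii)$\Rightarrow$(ii).

Assume (ii). Then $G^R$ is amenable. For a bounded right uniformly continuous function $f$ on $G$, put $\tilde f(h,T)=\int f(h(t))\,dt$. We have
$$ \bigl|\tilde f((h,T)(h',T'))-\tilde f(h',T')\bigr|\leq\int\sup_{k\in G}|f(h(t)k)-f(k)|\,dt, $$
and the right side tends to $0$ as $h\to1$. So $\tilde f$ is right uniformly continuous. The map $f\mapsto\tilde f$ is linear, positive and unital. It commutes with left translations by elements of $G$, viewed as constant functions. Hence an invariant mean for $G^R$ pulls back to an invariant mean for $G$.
\end{proof}

\section{Universality of the Automorphism Groups}

In this section $M$ satisfies the hypotheses of Theorem~\ref{thm:univ}. Let $\Gamma$ be the homeomorphism group of the Hilbert cube $Q$. It is a universal Polish group \cite{Us1}, so our task is to embed $\Gamma$ into $\Aut(M)$.

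For a nonempty compact metrizable space $K$, let $C(K,M)$ be the separable structure of continuous maps $K\to M$, with pointwise operations and the relations $R(\bar x)=\max_{p\in K}R(\bar x(p))$. If $\Gamma$ acts continuously on $K$, then it acts continuously on $C(K,M)$ by the automorphisms $(\gamma x)(p)=x(\gamma^{-1}p)$.

\begin{lemma}\label{lem:eval}
For every finite $F\subseteq C(K,M)$ and $\eta>0$, there are points $q_1,\dots,q_m\in K$ and embeddings $j:C(K,M)\to M$ and $s:M^m\to M$ such that
$$ d\bigl(jx,\,s(x(q_1),\dots,x(q_m))\bigr)<\eta\quad\mbox{for }x\in F. $$
\end{lemma}

\begin{proof}
The maps $2^{\mathbb{N}}\to M$ which depend only on the first $n$ coordinates form a copy of $M^{2^n}$. These copies increase, and their union is dense in $C(2^{\mathbb{N}},M)$. By Lemma~\ref{lem:chain}~(i) there is an embedding $j':C(2^{\mathbb{N}},M)\to M$. Fix a continuous surjection $\pi:2^{\mathbb{N}}\to K$, and put $jx=j'(x\circ\pi)$.

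Choose $n$ so that, for $x\in F$, the map $x\circ\pi$ oscillates by less than $\eta$ on each cylinder of length $n$. Let $m=2^n$, pick $q_a$ in the image of the $a$-th cylinder, and let $s$ be the restriction of $j'$ to $M^{2^n}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Gamma$ act continuously on $K$, let $F\subseteq C(K,M)$ be finite, and let $\epsilon>0$. There are $m\geq1$, an embedding $\iota:C(K,M)\to C(K^m,M)$ which is equivariant for the diagonal action on $K^m$, and embeddings
$$ j:C(K,M)\to M,\qquad k:M\to C(K^m,M) $$
such that $d_F(kj,\iota)<\epsilon$.
\end{lemma}

\begin{proof}
Let $\eta$ correspond to $\epsilon$ in (A4). Take $q=(q_1,\dots,q_m)$, $j$ and $s$ from Lemma~\ref{lem:eval}. For $p\in K^m$ define a homomorphism $e_p:C(K,M)\to M$ by
$$ e_px=s(x(p_1),\dots,x(p_m)). $$
Then $e_px$ is continuous in $p$, we have $e_{\gamma p}(\gamma x)=e_px$, and $\max_pR(e_p\bar x)=R(\bar x)$. By (A3), the formula $(\iota x)(p)=\sigma(e_px)$ therefore defines an equivariant embedding.

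For each $p$, apply homomorphism-homogeneity to $e_pj^{-1}$. This gives an endomorphism $h_p$ of $M$ with $d_F(h_pj,e_p)<\eta$. For $p=q$ we can, and do, take $h_q$ to be the identity. Choose open neighborhoods $U_p$ of $p$ such that $d_F(h_pj,e_{p'})<\eta$ for all $p'\in U_p$, and such that $q\notin U_p$ when $p\neq q$. Passing to a finite subcover, we obtain a continuous partition of unity $\varphi_0,\dots,\varphi_r$ on $K^m$ and endomorphisms $h_0,\dots,h_r$ such that $h_0$ is the identity, $\varphi_0(q)=1$, and
\begin{equation}\label{eq:local}
\varphi_a(p)>0\ \Longrightarrow\ d_F(h_aj,e_p)<\eta.
\end{equation}

For $p\in K^m$, divide $[0,1)$ into consecutive intervals $I_0(p),\dots,I_r(p)$ of lengths $\varphi_0(p),\dots,\varphi_r(p)$. For $y\in M$, let $y^p\in S(M)$ take the value $h_ay$ on $I_a(p)$, and put
$$ (ky)(p)=\sigma(y^p). $$
By (A4), $ky$ is continuous. By (A2) and (A3), the map $y\mapsto(ky)(p)$ is a homomorphism for every $p$, and an embedding for $p=q$. Hence $k$ is an embedding. If $x\in F$, then by \eqref{eq:local} all values of $(jx)^p$ are at distance less than $\eta$ from $e_px$. So $d((kjx)(p),(\iota x)(p))<\epsilon$ for all $p$.
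\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Starting from $K_0=Q$ and iterating Lemma~\ref{lem:step}, we obtain a chain of equivariant embeddings
$$ C(K_0,M)\longrightarrow C(K_1,M)\longrightarrow C(K_2,M)\longrightarrow\cdots $$
which satisfies the hypothesis of Lemma~\ref{lem:chain}~(ii). Its completed limit is isomorphic to $M$. The group $\Gamma$ acts on the limit by automorphisms, with continuous orbit maps on a dense set. This gives a continuous homomorphism $\Gamma\to\Aut(M)$.

To see that it is a topological embedding, suppose that $\gamma_nx\to x$ for all $x\in C(Q,M)$ but $\gamma_n\not\to1$. Along a subsequence there are $p_n\in Q$ with $p_n\to p$ and $\gamma_n^{-1}p_n\to p'\neq p$. By (A3) and (A4), averaging two distinct points of $M$ with varying weights gives a path in $M$ with distinct endpoints. Composing it with a suitable continuous map $Q\to[0,1]$, we find $x\in C(Q,M)$ with $x(p)\neq x(p')$. Then
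$$ d(\gamma_nx,x)\geq d(x(\gamma_n^{-1}p_n),x(p_n))\longrightarrow d(x(p'),x(p))>0, $$
a contradiction. The image of $\Gamma$ is thus Polish, and hence closed.
\end{proof}

\section{Fra\"iss\'e Classes Defined by Inequalities}

\subsection{Concave Horn theories}

\begin{definition}
A {\em concave Horn theory} is a set $T$ of conditions \eqref{eq:horn} which prescribes a modulus of continuity for every symbol. That is, for each function symbol $f$ and relation symbol $R$, it contains conditions
\begin{align*}
d(f(\bar x),f(\bar y))&\leq\varphi_f(d(x_1,y_1),\dots,d(x_n,y_n)),\\
R(\bar x)&\leq R(\bar y)+\varphi_R(d(x_1,y_1),\dots,d(x_n,y_n))
\end{align*}
with $\varphi_f(0)=\varphi_R(0)=0$. A {\em model} of $T$ is a structure satisfying $T$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
By Lemma~\ref{lem:chain}~(i), every separable model of $T$ embeds into $M$. Since the functions $\varphi$ in \eqref{eq:horn} are nondecreasing, $M^2$ is a model, and so $M$ absorbs products. Since they are nonnegative, the one-point structure with all relations zero is a model, and so $M$ has a constant endomorphism.

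Give $S(M)$ the relations $R(\bar x)=\int R(\bar x(t))\,dt$, and identify functions which agree almost everywhere. By concavity and Jensen's inequality, it satisfies $T$. Its completion is a separable model, and an embedding of it into $M$ gives a map $\sigma$ satisfying (A1)--(A4). So $M$ has averages, and it is uniformly contractible by Lemma~\ref{lem:cone}. As shown after Theorem~\ref{thm:rf}, $M$ has the finite approximation property and $G$ is nontrivial. Now (i) follows from Theorem~\ref{thm:hall}.

For (ii), let $h:A\to M$ be a homomorphism, where we may take $A\subseteq M$ to be closed, and let $F\subseteq A$ be finite. By the transfer property, $h$ extends to a homomorphism from $M$ into a separable model $D\supseteq M$. By homogeneity, some embedding $D\to M$ is as close to the identity on $h(F)$ as we wish. Composing the two maps shows that $M$ is homomorphism-homogeneous, and Theorem~\ref{thm:univ} applies.
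\end{proof}

\begin{corollary}
The automorphism group of each of the following structures is a universal Polish group which contains a L\'evy copy of $\HH$:
\begin{enumerate}
\item[(i)] the Urysohn space and the Urysohn sphere;
\item[(ii)] the $p$-Gurarij space, for $0<p\leq1$ \cite{CGK};
\item[(iii)] the universal valued abelian groups of exponent $N\geq2$ \cite{Ni};
\item[(iv)] the universal homogeneous Banach lattice \cite{Tu}.
\end{enumerate}
\end{corollary}

\begin{proof}
These structures are homogeneous, and universal for the separable members of their respective classes. We check that the classes are axiomatized by concave Horn conditions. An identity $s=t$ is the condition $d(s,t)\leq0$, and a bound on the diameter is a condition with constant $\varphi$. Invariance of a metric is $d(x+z,y+z)\leq d(x,y)$. For $p$-Banach spaces we use the metric $\|x-y\|^p$ and add $d(\lambda x,\lambda y)\leq|\lambda|^pd(x,y)$ for rational $\lambda$. For Banach lattices we further add the vector lattice identities, $d(|x|\wedge|y|,0)\leq d(y,0)$ and $d(x,0)\leq d(|x|,0)$. All operations are Lipschitz.

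It remains to check the transfer property. Let $A\subseteq B$ and $h:A\to C$ be given. In (i), embed $C$ into $\ell_\infty$, or into $[0,1]^{\mathbb{N}}$ with the supremum metric, and extend each coordinate of $h$ to a $1$-Lipschitz function on $B$. In (ii) and (iii), give $B\oplus C$ the sum metric and divide by $\{(a,-ha):a\in A\}$. Since $h$ is nonexpansive, $C$ embeds into the quotient.

In (iv), use the amalgamation property of Banach lattices \cite{AT} to amalgamate $B$ with $A\oplus_\infty C$ along the embedding $a\mapsto(a,ha)$. Divide the amalgam by the closed ideal generated by $A\oplus0$. Every element of this ideal is disjoint from every element of $0\oplus C$, so $C$ embeds into the quotient. The induced map on $B$ extends $h$.
\end{proof}

\subsection{Urysohn structures for proper signatures}

Let $\mathcal{L}$ be a proper signature in the sense of \cite{GR}. Its finitely many relations take values in $[0,1]$, and each has a prescribed modulus of continuity $\mathfrak{u}$ in each variable. These moduli need not be concave. We use only that each $\mathfrak{u}$ is nondecreasing, positive on $(0,\infty)$, and superadditive on the bounded set $\{r:\mathfrak{u}(r)<1\}$. The next result strengthens the density theorem of \cite{GR}.

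\begin{corollary}
For every proper $\mathcal{L}$, the group $\Aut(\UL)$ contains a L\'evy copy of $\HH$. In particular it is extremely amenable.
\end{corollary}

\begin{proof}
Let $M=\UL$. Every separable $\mathcal{L}$-pre-structure embeds into $M$: embed a countable dense subset by the Urysohn property, and extend by continuity. In particular $M$ absorbs products and has a constant endomorphism. By Lemma~\ref{lem:cone} and Theorems~\ref{thm:rf} and \ref{thm:hall}, we only need to construct averages.

For each modulus write $u=\min\{1,\mathfrak{u}\}$. Let $\psi(r)$ be the minimum of $r$ and the finitely many numbers $ru(r)$. The function
$$ s\mapsto s+2\inf\{r>0:\psi(r)\geq s\} $$
tends to $0$ with $s$ and is bounded by an affine function. Let $\theta$ be its least concave majorant on $[0,\infty)$. Then $\theta$ is continuous, nondecreasing and subadditive, with $\theta(0)=0$, $\theta(s)\geq s$ and $\psi(\theta(s)/2)\geq s$. For a simple function $f\geq0$ on $[0,1)$, put
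$$ m(f)=\min_{b\geq0}\Bigl(b+\theta\Bigl(\int(f-b)_+\Bigr)\Bigr). $$
The functional $m$ is monotone and subadditive, and depends only on the distribution of $f$. It satisfies $\int f\leq m(f)\leq\theta(\int f)$, and $m(c)=c$ for constants $c$.

We claim that $\int u\circ f\leq u(m(f))$. Write $m(f)=b+2r$, where $2r=\theta(s)$ and $s=\int(f-b)_+$. If $s=0$, then $f\leq b$ almost everywhere and the claim is clear. Otherwise $\mu\{f>b+r\}\leq s/r\leq u(r)$, and superadditivity gives
$$ \int u\circ f\leq\min\{1,\,u(b+r)+u(r)\}\leq u(b+2r). $$

Now give $S(M)$ the distance $m(d(x(\cdot),y(\cdot)))$, and interpret the other relations by integrals. By the claim, this is a separable $\mathcal{L}$-pre-structure once functions which agree almost everywhere are identified. An embedding of it into $M$ satisfies (A1)--(A4), by the listed properties of $m$.
\end{proof}

\subsection{Two further examples}

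Theorem~\ref{thm:contr} needs neither axioms nor averages. The noncommutative Gurarij space, with its matrix norms as relations, is homogeneous and universal for separable $1$-exact operator spaces \cite{Lu1}. It absorbs products, and $c_sx=sx$ contracts it uniformly. So its automorphism group contains $\HH$ densely, and we also recover its extreme amenability \cite{BLLM2}.

On the other hand, contractibility cannot be removed from Theorem~\ref{thm:contr}, even if $M$ has averages. Let $P$ be the Poulsen simplex, and let $M$ be the Banach space of continuous affine functions on $P$, with a constant symbol for $1$. It is homogeneous and universal for separable order unit spaces \cite{Lu2}, so it absorbs products. For $x\in S(M)$ put $q(x)=\int\max_Px(t)\,dt$. The seminorm $\max\{q(x),q(-x)\}$ defines an order unit space, whose embedding into $M$ provides averages. Since states extend, unital contractions into $\ell_\infty$ extend; this gives the transfer property, and hence homomorphism-homogeneity. Thus $\Aut(M)$, the group of affine homeomorphisms of $P$, is universal by Theorem~\ref{thm:univ}. It is not amenable, because it acts minimally on $P$ \cite{BLLM1}.

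\begin{thebibliography}{99}

\bibitem{AT} A. Avil\'es and P. Tradacete, {\em Amalgamation and injectivity in Banach lattices}, arXiv:2007.15261.

\bibitem{BLLM1} D. Barto\v{s}ov\'a, J. Lopez-Abad, M. Lupini and B. Mbombo, {\em The Ramsey property for Banach spaces and Choquet simplices}, J. Eur. Math. Soc. 24 (2022).

\bibitem{BLLM2} D. Barto\v{s}ov\'a, J. Lopez-Abad, M. Lupini and B. Mbombo, {\em The Ramsey property for operator spaces and noncommutative Choquet simplices}, J. Funct. Anal. 281 (2021).

\bibitem{BY1} I. Ben Yaacov, {\em The linear isometry group of the Gurarij space is universal}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{BY2} I. Ben Yaacov, {\em Fra\"iss\'e limits of metric structures}, J. Symb. Log. 80 (2015).

\bibitem{BZ} A. Berenstein and R. Zamora, {\em Isometry group of Borel randomizations}, arXiv:1808.09533.

\bibitem{CGK} F. Cabello S\'anchez, J. Garbuli\'nska-W\c{e}grzyn and W. Kubi\'s, {\em Quasi-Banach spaces of almost universal disposition}, J. Funct. Anal. 267 (2014).

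\bibitem{CN} P. J. Cameron and J. Ne\v{s}et\v{r}il, {\em Homomorphism-homogeneous relational structures}, Combin. Probab. Comput. 15 (2006).

\bibitem{EGLMM} M. Etedadialiabadi, S. Gao, F. Le Ma\^itre and J. Melleray, {\em Dense locally finite subgroups of automorphism groups of ultraextensive spaces}, Adv. Math. 391 (2021).

\bibitem{GR} S. Gao and X. Ren, {\em The amalgamation property and Urysohn structures in continuous logic}, arXiv:2302.05867.

\bibitem{GRo} R. L. Graham and B. L. Rothschild, {\em Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971).

\bibitem{GM} M. Gromov and V. D. Milman, {\em A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983).

\bibitem{Ha} P. Hall, {\em Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959).

\bibitem{Ib} T. Ibarluc\'ia, {\em Automorphism groups of randomized structures}, J. Symb. Log. 82 (2017).

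\bibitem{Lu1} M. Lupini, {\em Uniqueness, universality, and homogeneity of the noncommutative Gurarij space}, Adv. Math. 298 (2016).

\bibitem{Lu2} M. Lupini, {\em Fra\"iss\'e limits in functional analysis}, arXiv:1510.05188.

\bibitem{Me} J. Melleray, {\em A note on Hjorth's oscillation theorem}, J. Symb. Log. 75 (2010).

\bibitem{MT} J. Melleray and T. Tsankov, {\em Extremely amenable groups via continuous logic}, arXiv:1404.4590.

\bibitem{Ni} P. Niemiec, {\em Universal valued Abelian groups}, Adv. Math. 235 (2013).

\bibitem{Pe1} V. Pestov, {\em Ramsey--Milman phenomenon, Urysohn metric spaces, and extremely amenable groups}, Israel J. Math. 127 (2002).

\bibitem{Pe2} V. Pestov, {\em Dynamics of Infinite-dimensional Groups}, University Lecture Series 40, Amer. Math. Soc., 2006.

\bibitem{Pe3} V. Pestov, {\em The isometry group of the Urysohn space as a L\'evy group}, Topology Appl. 154 (2007).

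\bibitem{PU} V. Pestov and V. V. Uspenskij, {\em Representations of residually finite groups by isometries of the Urysohn space}, J. Ramanujan Math. Soc. 21 (2006).

\bibitem{ST} F. M. Schneider and A. Thom, {\em On F{\o}lner sets in topological groups}, Compos. Math. 154 (2018); arXiv:1608.08185.

\bibitem{So} S. Solecki, {\em Extending partial isometries}, Israel J. Math. 150 (2005).

\bibitem{Tu} M. A. Tursi, {\em A separable universal homogeneous Banach lattice}, arXiv:2008.06658.

\bibitem{Us1} V. V. Uspenskij, {\em A universal topological group with a countable base}, Funct. Anal. Appl. 20 (1986).

\bibitem{Us2} V. V. Uspenskij, {\em On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. 31 (1990).

\bibitem{Ve} A. M. Vershik, {\em Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of the Urysohn space}, arXiv:0803.4300.

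\bibitem{Vo} D. Voiculescu, {\em A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. 62 (1991).

\end{thebibliography}

\end{document}
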